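\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\noindent
{\Large\bf LIE SYMMETRY ALGEBRAS OF NONLINEAR\\[1mm] SCHR\"ODINGER AND DIFFUSION SYSTEMS\\[1mm] WITH ANY NUMBER OF COMPONENTS}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the maximal Lie invariance algebras of the systems
$u_t=A(u)\bigl(\Delta u+\Gamma(u)(u_a,u_a)\bigr)+f(u)$, $\det A\ne0$,
with arbitrarily many components and in every space dimension.
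Modulo an explicit ideal of linear superposition, each of them belongs to one of three series: Euclidean, Galilean or conformal.
Conversely, every member of these series is the maximal algebra of some system of Schr\"odinger type.
We also find exactly which members occur for $i\psi_t+\Delta\psi+F(\psi,\psi^*)=0$ with vector-valued~$\psi$.
\end{abstract}

\section{Introduction}

Coupled Schr\"odinger and diffusion equations are basic models in optics, chemistry and population dynamics. They have also been the main testing ground for group classification since Ovsiannikov's work on the nonlinear heat equation~\cite{Ovs}.

Our aim is to find the Lie algebras of point symmetries of the systems
\begin{equation}\label{sys}
u_t=A(u)\bigl(\Delta u+\Gamma(u)(u_a,u_a)\bigr)+f(u),\qquad \det A\ne0,
\end{equation}
for a function $u(t,x_1,\dots,x_n)$ with values in a domain $U\subset\R^m$, where $m,n\geqslant1$ are arbitrary. The matrix $A$, the symmetric bilinear map $\Gamma(u)\colon\R^m\times\R^m\to\R^m$ and the vector $f$ are arbitrary smooth functions of~$u$. Subscripts $t$, $a$, $b$ of functions denote derivatives in $t$, $x_a$, $x_b$, a dot denotes $d/dt$, and repeated indices are summed from $1$ to~$n$.

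Class~\eqref{sys} contains the vector nonlinear Schr\"odinger and Ginzburg--Landau equations, Schr\"odinger maps and the harmonic map heat flow. It also contains the cross-diffusion systems $u_t=(A(u)u_a)_a+f(u)$ and the Doebner--Goldin equations~\cite{DG} whose principal matrix is invertible.

Classification results are known for small $m$. Scalar diffusion equations were treated in \cite{Ovs,DKS}. Nikitin and Popovych~\cite{NP} classified the equations $i\psi_t+\Delta\psi+F(\psi,\psi^*)=0$ for one complex function. Systems with two real components and constant $A$ were classified in \cite{CK1,NW,Nik}, and some with variable $A$ in \cite{CK2,CDM}. Tables for general $A(u)$ are still being compiled even for $m=2$, $n=1$, $f=0$~\cite{VSV}. For $m>2$ we know of classifications only for particular models, such as~\cite{CD}.

Two earlier results hold for all $m$. For constant $A$ and $\Gamma=0$, Nikitin and Wiltshire found the general form of a single symmetry operator and the classifying equation; see \cite{NW} and \cite[Part~I]{Nik}. For $A=\Id$ and $\Gamma$ coming from a metric, Paliathanasis and Tsamparlis~\cite{PT} related symmetries to affine vector fields. These works do not determine which algebras occur for general $m$.

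We answer that question without integrating the classifying equation case by case. As in the method of~\cite{NP}, we fix $(t,x)$ and regard the determining equations as conditions on the arbitrary elements. We then use the Lie brackets of the resulting vector fields on $U$, in a way that does not depend on~$m$.

\section{Determining equations and equivalence transformations}

Class~\eqref{sys} is preserved by scalings of $t$ and $x$ and by all changes of the variable $u$. Under the latter, $f$ transforms as a vector field, $A$ as a field of endomorphisms, and $\Gamma$ as the Christoffel symbols of a torsion-free connection $\nabla$ on $U$. Put $M=A^{-1}$, and write $\nabla X$ for the endomorphism $v\mapsto\nabla_vX$.

A vector field $X$ on $U$ is \emph{affine} if $\LL_X\nabla=0$. Affine fields form a Lie algebra of dimension at most $m^2+m$ \cite[Ch.~VI]{KN}. We shall often use
\begin{equation}\label{basic}
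[X,Y]=\nabla_XY-\nabla_YX,\qquad \nabla[X,Y]=\LL_X(\nabla Y)\quad\text{for affine }X .
\end{equation}
Let $\fr q$ be the Lie algebra of affine fields $X$ such that $\LL_XA=\omega(X)A$ for some constant $\omega(X)$. The linear form $\omega$ vanishes on $[\fr q,\fr q]$. Put
\[
W=\{w\in\fr q:\ \nabla w=0,\ \omega(w)=0\}.
\]

The maximal Lie invariance algebra $\fr g$ of~\eqref{sys} consists of the germs along $\{t=0,\,x=0\}\times U$ of smooth vector fields $Q=\tau\p_t+\xi^a\p_a+X$, $X=X^i\p_{u^i}$, that satisfy the infinitesimal invariance criterion~\cite{Olv}. It always contains $\p_t$ and the Euclidean algebra $\fr e(n)$, spanned by $\p_a$ and $J_{ab}=x_a\p_b-x_b\p_a$. The group $O(n)$ acts on $\fr g$.

\begin{proposition}
We have $Q\in\fr g$ if and only if $\tau=\tau(t)$, $\xi=\xi(t,x)$ and, for some function $\sigma(t,x)$,
\begin{gather}
\xi^a_b+\xi^b_a=2\sigma\delta_{ab},\qquad X(t,x)\in\fr q,\qquad \omega(X)=2\sigma-\dot\tau,\label{d1}\\
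2\nabla X_a=(2-n)\sigma_a\Id-\xi^a_tM,\label{d2}\\
X_t-A\Delta X=[X,f]+\dot\tau f.\label{d3}
\end{gather}
Here $X$ is viewed as a family of vector fields on $U$, and $X_t$, $X_a$, $\Delta X$ are taken at fixed $u$.
\end{proposition}

\begin{proof}
Let $D_a$ be the total derivative. In the invariance criterion the coefficient of $u_{ta}$ is $2(D_a\tau)A$, so $\tau=\tau(t)$. The coefficients of $u_{ab}$ then give
\[
(D_a\xi^b+D_b\xi^a)A=\delta_{ab}\bigl(X(A)+[A,S]+\dot\tau A\bigr),\qquad Sv:=X_uv-(\xi^c_uv)u_c .
\]
Multiply by $M$ and take the trace. The right-hand side becomes free of derivatives of $u$, so $\xi_u=0$. It follows that $\xi^a_b+\xi^b_a=2\sigma\delta_{ab}$ and $\LL_XA=(2\sigma-\dot\tau)A$. In particular, $\Delta\xi^a=(2-n)\sigma_a$.

On vector-valued differential functions $\mathcal F$ put
$\mathcal R_Q\mathcal F=\mathrm{pr}\,Q(\mathcal F)-X_u\mathcal F+\dot\tau\mathcal F$.
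For $\mathcal E=u_t-A(\Delta u+\Gamma(u_a,u_a))-f$, the prolongation formulas and the relations just obtained give
\begin{equation}\label{ident}
\begin{split}
\mathcal R_Q\mathcal E={}&-A\,(\LL_X\nabla)(u_a,u_a)-A\bigl(2\nabla X_a-\Delta\xi^a\Id+\xi^a_tM\bigr)u_a\\
&+X_t-A\Delta X-[X,f]-\dot\tau f .
\end{split}
\end{equation}
Splitting with respect to the $u_a$ completes the proof.
\end{proof}

\section{Result of classification}

Let $\fr n\subset\fr g$ be the space of \emph{superposition symmetries}. These are the fields $Q=w(t,x)$ with values in $W$ that solve the linear system
\begin{equation}\label{sup}
w_t-A\Delta w=[w,f].
\end{equation}
For a linear system~\eqref{sys} they are the additions of solutions.

The rest of $\fr g$ is described by the following data:
\begin{itemize}
\item a finite-dimensional real Lie algebra $\fr l$;
\item a homomorphism $\ell\mapsto v^\ell=\tau^\ell(t)\p_t+\sigma^\ell(t)x_a\p_a$ on $\fr l$, with arbitrary kernel;
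\item an element $e\in\fr l$ with $v^e=\p_t$.
\end{itemize}
We put
\[
\fr l_0=\{\ell\in\fr l:\tau^\ell(0)=0\},\qquad \pi^\ell=\tau^\ell\p_t-\sigma^\ell,\qquad
\XX_\lambda=\{\chi(t):\ddot\chi=\lambda\dot\chi\}\quad(\lambda\in\R).
\]
For $n\geqslant2$ we set $\mu=0$ and let $\fr{conf}_\mu(n)$ be the algebra of all germs of conformal vector fields on $\R^n$. It is $\fr{so}(n+1,1)$ for $n\geqslant3$ and is infinite-dimensional for $n=2$. For $n=1$ and $\mu\in\R$, it is the algebra of fields $\xi(x)\p_x$ with $\xi_{xxx}=\mu\xi_x$. In all cases the conformal factor satisfies $\Delta\sigma=\mu\sigma$.

\medskip
\noindent{\bf Table 1.} The three series. In type G the element $G_a(\chi)$ is linear in $\chi\in\XX_\lambda$ and transforms as a vector under $\fr{so}(n)$.

\begin{center}\small\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|p{57mm}|p{80mm}|}
\hline
Type & Conditions on the data & Algebra\\ \hline
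E & all $\sigma^\ell$ are constant &
$\fr l\ltimes\fr e(n)$, \ $[\ell,\p_a]=-\sigma^\ell\p_a$, \ $[\ell,J_{ab}]=0$\\ \hline
G & all $\pi^\ell$ preserve $\XX_\lambda$; \newline
an element $z\in\fr l\setminus\{0\}$ is given with \newline $v^z=0$, \ $[\ell,z]=\tr(\pi^\ell|_{\XX_\lambda})\,z$ &
$\fr l\dotplus\fr{so}(n)\dotplus\langle G_a(\chi)\rangle$, \newline
$[\ell,J_{ab}]=0$, \ $[\ell,G_a(\chi)]=G_a(\pi^\ell\chi)$, \newline
$[G_a(\chi),G_b(\tilde\chi)]=-\frac12\delta_{ab}(\chi\dot{\tilde\chi}-\tilde\chi\dot\chi)(0)\,z$\\ \hline
C & all $\sigma^\ell$ vanish & $\fr l\oplus\fr{conf}_\mu(n)$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{T1}
For every system~\eqref{sys} the following holds.

{\rm(a)} The space $\fr n$ is an abelian ideal of $\fr g$. It is nonzero if and only if
\[
[w,f]=(\nu_1-\nu_2A)w
\]
for some nonzero $w\in W\otimes\CC$ and some $\nu_1,\nu_2\in\CC$. If $\fr n\ne0$ and $n\geqslant2$, then $\dim\fr n=\infty$.

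{\rm(b)} The quotient $\fr g/\fr n$ is an algebra from Table~1. Here $e$ is the class of $\p_t$, the element $\ell$ acts on $(t,x)$ as $v^\ell$, and $G_a(\chi)$ acts as $\chi\p_a$.
\end{theorem}

The next theorem gives the operators themselves and the systems that admit them. Let $\rho$ be a linear map from $\fr l$ to vector fields on $U$ such that $\rho(e)=0$ and $\rho|_{\fr l_0}$ is a homomorphism. Put $Z=\rho(z)$ in type G and $Z=0$ in the other types. Define
\begin{equation}\label{Ql}
Q^\ell=v^\ell+\rho\bigl(\exp(t\ad e)\ell\bigr)-\tfrac14\dot\sigma^\ell x_ax_a\,Z,\qquad \ell\in\fr l.
\end{equation}
Consider the following conditions on the fields $X=\rho(\ell)$, $\ell\in\fr l_0$:
\begin{gather}
\LL_X\nabla=0,\qquad \LL_XA=\bigl(2\sigma^\ell(0)-\dot\tau^\ell(0)\bigr)A,\label{c1}\\
[X,f]+\dot\tau^\ell(0)f=\rho([e,\ell])+\tfrac n2\dot\sigma^\ell(0)AZ.\label{c2}
\end{gather}

\noindent{\bf Table 2.} Additional operators and conditions. Here $\chi\in\XX_\lambda$, $\xi\in\fr{conf}_\mu(n)$ has conformal factor $\sigma$, and $H$ is an affine field on $U$.

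\begin{center}\small\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|p{57mm}|p{80mm}|}
\hline
Type & Operators & Conditions\\ \hline
E & none & none\\ \hline
G & $G_a(\chi)=\chi\p_a-\frac12\dot\chi x_aZ$ & $\nabla Z=M$\\ \hline
C & $K(\xi)=\xi^a\p_a+\sigma H$ &
$\nabla H=\frac{2-n}2\Id$, \ $\LL_HA=2A$, \newline $[H,\rho(\fr l_0)]=0$, \ $[H,f]=-\mu AH$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{T2}
Suppose that $\fr n=0$. Then, for some $\rho$ (and $H$) satisfying \eqref{c1}, \eqref{c2} and the conditions of Table~2, the algebra $\fr g$ is spanned by $\fr e(n)$, the operators~\eqref{Ql} and those of Table~2.
Conversely, a system that satisfies these conditions for some data from Table~1 admits all these operators.
\end{theorem}

Conditions \eqref{c1} and \eqref{c2} determine $\nabla$, $A$ and $f$ along each orbit of $\rho(\fr l_0)$ from their values at one point. The arbitrary elements can thus contain free functions only of the invariants of this action, and only constants if it is transitive.

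Table~1 cannot be shortened.

\begin{theorem}\label{T3}
For every $n\geqslant1$, every algebra from Table~1 is the maximal Lie invariance algebra of a real-analytic system with $\fr n=0$ of the form
\begin{equation}\label{real}
i\psi_t+e^{\phi(\psi,\psi^*)}\bigl(\Delta\psi+\Gamma(\psi,\psi^*)(\psi_a,\psi_a)\bigr)+F(\psi,\psi^*)=0,
\end{equation}
where $\psi$ takes values in a domain of some $\CC^N$ and $\phi$ is real.
\end{theorem}

Theorems~\ref{T1} and~\ref{T3} immediately give the following.

\begin{corollary}
For $n\geqslant3$, the finite-dimensional maximal Lie invariance algebras of systems~\eqref{sys}, with $m$ unrestricted, are exactly the algebras of Table~1. For $n=2$ they are exactly those of types E and G.
\end{corollary}

Theorem~\ref{T1} also excludes several kinds of symmetry for all $m$. No system~\eqref{sys} admits both a Galilei boost and a special conformal transformation of space. None admits a time-dependent rotation, or a symmetry acting on $(t,x)$ as $t^2\p_a$ or $\cos t\,\p_a$. In particular, the conformal Galilei algebra with accelerations (see~\cite{CH}) does not occur in its standard action on $(t,x)$. Finally, the mass operator $z$ of a Galilei-invariant system never vanishes.

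\section{Result of classification for semilinear systems}

We now single out the systems
\begin{equation}\label{semi}
u_t=A\Delta u+f(u),\qquad A=\mathrm{const},\quad\det A\ne0,
\end{equation}
and among them
\begin{equation}\label{nls}
i\psi_t+\Delta\psi+F(\psi,\psi^*)=0,\qquad \psi\in\CC^N .
\end{equation}
Here $W$ is the space of constant vectors. Hence $\fr n\ne0$ if and only if $f'(u)w=(\nu_1-\nu_2A)w$ for all $u$, with some constants $\nu_1,\nu_2\in\CC$ and some $w\in\CC^m\setminus\{0\}$.

\begin{theorem}\label{T4}
For a system~\eqref{semi}, the algebra $\fr g/\fr n$ is of type E or G, and $\dot\tau^\ell=2\sigma^\ell$ for all $\ell$. In type G, moreover, $z\notin[\fr l_0,\fr l_0]$. The space of the functions $\tau^\ell$ is

{\rm1.} $\langle1\rangle$ or $\langle1,t\rangle$ in type E;

{\rm2.} $\langle1\rangle$, $\langle1,t\rangle$ or $\langle1,t,t^2\rangle$ in type G with $\lambda=0$;

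{\rm3.} $\langle1\rangle$ in type G with $\lambda\ne0$.

\noindent
Conversely, every algebra from Table~1 with these properties is the maximal Lie invariance algebra of a real-analytic system~\eqref{nls} with $\fr n=0$.
\end{theorem}

The space-time parts listed here are those found in~\cite{NW}. What is new is the description of the whole algebra and the converse.

For $N=1$, the cases of \cite{NP} with $\fr n\ne0$ are 1.6 and 2.1--2.5. In the logarithmic cases 2.9--2.15 one has $\fr l=\R e\ltimes_\delta\CC$ for a real linear map $\delta$ of $\CC$, and $\ell\in\CC$ acts by $\psi\mapsto\ell\psi$. Condition~\eqref{c2} is solved by $f=\psi\,\delta(\ln\psi)$. The type is G exactly when $i$ is an eigenvector of $\delta$, and $\lambda$ is then its eigenvalue.

For general $N$, let $\fr h$ be any finite-dimensional real Lie algebra and $\delta$ any derivation of it. By Theorem~\ref{T4}, some system~\eqref{nls} has $\fr g=\fr e(n)\oplus(\R e\ltimes_\delta\fr h)$. A list more explicit than Table~1 would therefore have to include a list of all Lie algebras.

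Another feature of systems is that $\rho$ need not vanish on the projective generator, as was noticed in \cite[Part~I]{Nik}. For any $\gamma\ne0$ put $k=n/2-2/\gamma$ and consider
\[
i\psi_t+\Delta\psi+|\psi|^\gamma\psi=ik\varphi,\qquad
i\varphi_t+\Delta\varphi+|\psi|^\gamma\varphi=i(k-1)\varphi^2/\psi .
\]
This system admits the whole Schr\"odinger algebra, whether or not the power $\gamma$ is critical. Indeed, \eqref{c1} and \eqref{c2} hold for $\fr l=\fr{sl}(2,\R)\oplus\R z$ if $\rho$ sends the elements of $\fr{sl}(2,\R)$ with $\tau=t$ and $\tau=t^2$ to $-\gamma^{-1}(\psi,(1+\gamma)\varphi)$ and $(0,\psi)$, and $Z=-i(\psi,\varphi)$.

\section{Proof of the result of classification}

\noindent{\bf The superposition ideal.}
By~\eqref{basic}, $[\fr q,W]\subset W$ and $[W,W]=0$. Hence $\fr n$ is an abelian ideal.

Equation~\eqref{sup} takes values in the finite-dimensional space $W+AW+[W,f]$. It is therefore a finite system with constant coefficients in the operators $\p_t$ and $\Delta$, with symbol $w\mapsto(\nu_1-\nu_2A)w-[w,f]$. If the symbol is injective for all $\nu\in\CC^2$, its maximal minors generate the unit ideal by the Nullstellensatz. Each minor, evaluated at $(\p_t,\Delta)$, annihilates every solution, so $\fr n=0$.

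Otherwise, take $w\ne0$ in the kernel of the symbol. The real and imaginary parts of $e^{\nu_1t}\theta(x)w$ belong to $\fr n$ whenever $\Delta\theta=\nu_2\theta$. This proves Theorem~\ref{T1}(a).

\medskip
\noindent{\bf Separation of the three types.}
Put $\alpha=\omega/2$. Let $\fr p$ be the space of all $Y\in\fr q$ such that
\[
\nabla Y=\tfrac{2-n}2\,\alpha(Y)\Id+\beta(Y)M
\]
for some constant $\beta(Y)$. Then $\alpha$ and $\beta$ are linear forms on $\fr p$, and $W$ is their common kernel.

\begin{lemma}\label{L1}
One of the forms $\alpha$, $\beta$ vanishes identically on $\fr p$, and $[\fr p,\fr p]\subset W$.
\end{lemma}

\begin{proof}
For $Y,Y'\in\fr p$, \eqref{basic} gives $\nabla[Y,Y']=\beta(Y')\LL_YM=-2\alpha(Y)\beta(Y')M$. Taking $Y'=Y$ shows that the product $\alpha\beta$ vanishes on $\fr p$, hence so does one of the factors. Then $\nabla[Y,Y']=0$ for all $Y,Y'\in\fr p$.
\end{proof}

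Let $Q\in\fr g$. By \eqref{d1} and \eqref{d2},
\begin{equation}\label{Xa}
X_a\in\fr p,\qquad \alpha(X_a)=\sigma_a,\qquad \beta(X_a)=-\tfrac12\xi^a_t .
\end{equation}
Differentiating~\eqref{d3} shows that $Y=X_a$ solves
\begin{equation}\label{Y}
Y_t-A\Delta Y=[Y,f].
\end{equation}
By Lemma~\ref{L1}, exactly one of the following cases occurs.
\begin{itemize}
\item[E.] All symmetries have $\sigma_a=0$ and $\xi_t=0$.
\item[G.] Some symmetry has $\xi_t\ne0$. Then $\alpha|_{\fr p}=0$, and all symmetries have $\sigma_a=0$.
\item[C.] Some symmetry has $\sigma_a\ne0$ for some $a$. Then $\beta=0$, and all symmetries have $\xi_t=0$.
\end{itemize}

\begin{lemma}\label{L2}
Let $\fr m=\{Q\in\fr g:\xi=0\}$. Then $\dim\fr m/\fr n<\infty$.
\end{lemma}

\begin{proof}
For $Q\in\fr m$ we have $\dot\tau=-\omega(X)$ and $X_a\in W$. So the class $\bar X$ of $X$ in $\fr q/W$ depends only on $t$. Together with $\tau(0)$ it determines $Q$ modulo $\fr n$.

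Fix a linear projection of the space of all vector fields on $U$ onto $\fr q$ and apply it to~\eqref{d3}. We get $X_t=R_1\Delta X+R_0X$, with endomorphisms $R_0,R_1$ of $\fr q$ that do not depend on $Q$. The scalar operator $\det(\p_t-R_1\Delta-R_0)$ therefore annihilates $X$. Hence $\bar X$ solves the nontrivial ordinary differential equation $\det(\p_t-R_0)\bar X=0$.
\end{proof}

In cases E and G let $\fr l$ be the image in $\fr g/\fr n$ of the subalgebra $\{Q:\xi=\sigma(t)x\}$. In case C let $\fr l=\fr m/\fr n$. In all cases $e$ is the class of $\p_t$, and $v^\ell$ is the $(t,x)$-part of $\ell$.

\medskip
\noindent{\bf Case E.}
Here $\xi=\sigma x+\kappa x+\chi$ with constant $\sigma$, $\chi$ and a constant skew-symmetric matrix $\kappa$. Thus $\fr g/\fr n=\fr l\dotplus\fr e(n)$, and $\dim\fr l<\infty$ by Lemma~\ref{L2}. If $\xi=\sigma x$, the symmetries
\[
[\p_a,Q]-\sigma\p_a=X_a,\qquad [J_{ab},Q]=x_aX_b-x_bX_a
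\]
take values in $W$ by~\eqref{Xa}. They lie in $\fr n$, which gives the brackets of type E.

\medskip
\noindent{\bf Case G.}
Now $\xi=\sigma(t)x+\kappa(t)x+\chi(t)$. Applying $\beta$ to $X_{ab}=X_{ba}$ gives $\dot\kappa=0$. The main point is to restrict $\sigma$ and $\chi$.

\begin{lemma}\label{L3}
There is a real constant $\lambda$ such that $\xi_{tt}=\lambda\xi_t$ for all $Q\in\fr g$.
\end{lemma}

\begin{proof}
For $w\in W$ and $y\in\fr p$, \eqref{basic} gives
\begin{equation}\label{wy}
[w,y]=\beta(y)Mw .
\end{equation}
Since $\beta\ne0$, Lemma~\ref{L1} yields $MW\subset W$. As $W$ is finite-dimensional, $AW=W$.

Put $\fr p_1=\{y\in\fr p:[y,f]\in\fr p\}$. For $Y=X_a$ we have $\beta(\Delta Y)=0$, so $A\Delta Y\in W$. By~\eqref{Y}, the values of $Y$ lie in $\fr p_1$ and $\beta([Y,f])=\beta(Y_t)$. In particular, there is $y_0\in\fr p_1$ with $\beta(y_0)=1$.

Let $w\in W\cap\fr p_1$. By \eqref{wy} and the Jacobi identity,
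\[
[Mw,f]=[[w,f],y_0]+[w,[y_0,f]]\in[\fr p,\fr p]\subset W .
\]
Since $[W,W]=0$, we obtain
\[
0=[[w,Mw],f]=[[w,f],Mw]+[w,[Mw,f]]=-\beta([w,f])\,M^2w .
\]
The matrix $M$ is invertible, so $\beta([w,f])=0$. Thus $\beta([y,f])=\lambda\beta(y)$ on $\fr p_1$, where $\lambda=\beta([y_0,f])$. It follows that $\beta(Y_t)=\lambda\beta(Y)$, which is the claim by~\eqref{Xa}.
\end{proof}

Hence $\sigma,\chi^a\in\XX_\lambda$, and $\dim\fr l<\infty$ by Lemma~\ref{L2}. Split $\fr g$ into even and odd parts under the reflection $x\mapsto-x$.

An odd element has $\tau=0$, $\xi=\chi(t)$ and $X(t,0)=0$. By~\eqref{Xa}, $X$ takes values in $\fr p$ and $\beta(X)=-\frac12\dot\chi^ax_a$. So an odd element is determined by $\chi$ modulo $\fr n$.

Some odd element has $\dot\chi\ne0$. Indeed, if $Q$ has $\xi_t\ne0$, we may take the odd part of $Q$ or that of $[\p_1,Q]$. Using translations and $O(n)$, we then obtain every $\chi\in\XX_\lambda\otimes\R^n$. Let $G_a(\chi)$, $\chi\in\XX_\lambda$, be the class of the odd element with $(t,x)$-part $\chi\p_a$.

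An even element has $\xi=\sigma x+\kappa x$, and every class in $\fr l$ has an even representative. Therefore $\fr g/\fr n=\fr l\dotplus\fr{so}(n)\dotplus\langle G_a(\chi)\rangle$. It remains to compute the brackets.

If $\xi=\sigma x$, then $[J_{ab},Q]=x_aX_b-x_bX_a$ is annihilated by $\beta$, so it lies in $\fr n$. The bracket $[\ell,G_a(\chi)]$ is odd and has $(t,x)$-part $(\pi^\ell\chi)\p_a$. Hence $\pi^\ell$ preserves $\XX_\lambda$ and $[\ell,G_a(\chi)]=G_a(\pi^\ell\chi)$.

The bracket $[G_a(\chi),G_b(\tilde\chi)]$ has $\tau=0$ and $\xi=0$ and takes values in $\fr p$. By Lemma~\ref{L1}, the value of $\beta$ on it is
\[
-\tfrac12\delta_{ab}(\chi\dot{\tilde\chi}-\tilde\chi\dot\chi)=-\tfrac12\delta_{ab}(\chi\dot{\tilde\chi}-\tilde\chi\dot\chi)(0)\,e^{\lambda t}.
\]
A symmetry of this kind is determined by $\beta$ modulo $\fr n$. Let $z$ be the class of the one with $\beta=e^{\lambda t}$. Then $z\ne0$, $v^z=0$, and the last bracket of type G holds. The Jacobi identity for $\ell$, $G_1(\chi)$, $G_1(\tilde\chi)$ gives $[\ell,z]=\tr(\pi^\ell|_{\XX_\lambda})z$.

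\medskip
\noindent{\bf Case C.}
The fields $\xi(x)$ of all symmetries form a Lie algebra $\fr s$. For $n\geqslant2$ it lies in $\fr{conf}_0(n)$.

Let $n=1$. The map $y\mapsto Ay$ from $\fr p$ to vector fields has a linear left inverse. Applying it to~\eqref{Y} gives $Y_{xx}=R_1Y_t+R_0Y$, with endomorphisms $R_0,R_1$ of $\fr p$. The function $\alpha(Y)=\xi_{xx}$ does not depend on $t$, so $\det(\p_x^2-R_0)\xi_{xx}=0$. Thus $\fr s$ is finite-dimensional, and by Lie's classification of vector fields on the line $\dim\fr s\leqslant3$. Now $\fr s$ contains $\p_x$, is invariant under reflection, and contains a field with $\xi_{xx}\ne0$. Hence $\fr s=\fr{conf}_\mu(1)$ for some $\mu$.

Next we show, for every $n$, that each $\xi\in\fr{conf}_\mu(n)$ occurs. We use the Ehrenpreis--Malgrange theorem: for a convex open set $\Omega\subset\R^{1+n}$, the space $C^\infty(\Omega,\CC)$ is an injective module over $\CC[\p_t,\p_1,\dots,\p_n]$; see~\cite{Obe}. This ring is free over $R=\R[\p_t,\Delta]$. So the direct summand $C^\infty(\Omega,\R)$ is an injective $R$-module.

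The $\fr p$-valued solutions of~\eqref{Y} are the homomorphisms from a finitely generated $R$-module to $C^\infty(\Omega,\R)$. The component $\alpha(Y)$ is the image of a fixed element of this module. Let $I\subset R$ be the annihilator of that element.

For some solution, $\alpha(Y)=\sigma_a$ is a nonzero function annihilated by $\p_t$ and $\Delta-\mu$. Therefore $I\subset(\p_t,\Delta-\mu)$. By injectivity, every function $\sigma(x)$ with $\Delta\sigma=\mu\sigma$ equals $\alpha(Y)$ for some solution $Y$. If $\sigma$ is the conformal factor of $\xi$, then $\xi^a\p_a+Y$ satisfies \eqref{d1}--\eqref{d3}.

Thus the subalgebra $\fr c=\{Q\in\fr g:\tau=0,\ X\in\fr p\}$ maps onto $\fr{conf}_\mu(n)$, with kernel $\fr c\cap\fr m=\fr n$, and $\fr g=\fr c+\fr m$. For $Q\in\fr c$ and $Q'\in\fr m$,
\[
[Q,Q']=\xi^aX'_a-\tau'X_t+[X,X'] .
\]
Here $X'_a\in W$ by~\eqref{Xa}, and $X_t\in W$ because $\alpha(X_t)=\sigma_t=0$. Also $[X,X']\in W$ by~\eqref{basic}, because $\nabla X$ is a multiple of $\Id$ independent of $u$. So $[\fr c,\fr m]\subset\fr n$, and $\fr g/\fr n=\fr l\oplus\fr{conf}_\mu(n)$. Theorem~\ref{T1} is proved.

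\medskip
\noindent{\bf The form of the operators.}
Let $\fr n=0$. For $\ell\in\fr l$ let $\rho(\ell)$ be the value of its component $X$ at $t=0$, $x=0$. Then $\rho(e)=0$. The elements of $\fr l_0$ are tangent to the fibre over the origin, so $\rho|_{\fr l_0}$ is a homomorphism. Since $\ad e$ acts on coefficients as $\p_t$, we have $X(t,0)=\rho(\exp(t\ad e)\ell)$. In types E and C the brackets with $\p_a$ give $X_a=0$, and \eqref{Ql} follows.

In type G, the relations $[\p_a,z]=0$ and $[\p_t,z]=\lambda z$ give $z=e^{\lambda t}Z$, and $\nabla Z=M$. Next, $[\p_b,G_a(\chi)]=-\frac12\delta_{ab}\dot\chi Z$ and $G_a(\chi)$ is odd. This gives the formula in Table~2. Finally, $[\p_a,\ell]=G_a(\sigma^\ell)$ gives~\eqref{Ql}.

In type C, let $K(\xi)\in\fr c$ be the element over $\xi$. It commutes with $\p_t$. The $O(n)$-invariant elements of $\fr{conf}_\mu(n)$ are the multiples of one field $\xi^\circ$ with $\sigma(0)=1$. Let $H$ be the value of $X$ at $x=0$ for $K(\xi^\circ)$. Averaging $K(\xi)$ over $O(n)$ changes neither $\sigma(0)$ nor $X(0)$, so $X(0)=\sigma(0)H$. Applying this to the translates of $K(\xi)$ gives $X=\sigma H$. The relation $[K(\xi),\ell]=0$ gives $[H,\rho(\fr l_0)]=0$. In all types, the remaining conditions follow from \eqref{d1}--\eqref{d3}.

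Conversely, suppose that the conditions hold, and put $\ell(t)=\exp(t\ad e)\ell$. Equations \eqref{d1} and \eqref{d3} for $Q^\ell$ at the point $(t,0)$ are conditions \eqref{c1} and \eqref{c2} for the element $\ell(t)-\tau^\ell(t)e\in\fr l_0$. In type G, the case $\ell=z$ gives $Z\in\fr q$, $\omega(Z)=0$ and $[Z,f]=\lambda Z$, and we have $\sigma^\ell=-\pi^\ell1\in\XX_\lambda$. With $\nabla Z=M$, this verifies the terms of \eqref{d1}--\eqref{d3} that depend on $x$, both for $Q^\ell$ and for $G_a(\chi)$. For $K(\xi)$, use $\Delta\sigma=\mu\sigma$. Theorem~\ref{T2} is proved.

Note that only the conditions not involving $f$ were needed to verify \eqref{d1} and \eqref{d2}.

\medskip
\noindent{\bf Realization.}
We use the following form of the Frobenius theorem. Suppose that a locally free action of a Lie algebra is lifted to a vector bundle by fibrewise affine vector fields. Then every section over a small transversal to the orbits extends uniquely to a local invariant section. Analytic data give an analytic section.

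For a pair $p=(r,X)$ of a number and a vector field, write $\Lambda_p f=[X,f]+rf$. The next lemma will remove all unwanted symmetries.

\begin{lemma}\label{L4}
Let $\fr k$ be a Lie algebra of analytic vector fields acting locally freely and intransitively, and let $U$ be a sufficiently small coordinate box adapted to the orbits. Let $s$ be a character of $\fr k$, and identify $X\in\fr k$ with the pair $(s(X),X)$. Let $\fr q\supset\fr k$ and $\fr y$ be finite-dimensional spaces of vector fields on $U$. Let $f_0$ be an analytic field with $\Lambda_kf_0\in\fr y$ for all $k\in\fr k$.

Then there is an analytic field $f$ such that $\Lambda_kf=\Lambda_kf_0$ for $k\in\fr k$, and $\Lambda_pf\notin\fr y$ for all $p\in(\R\oplus\fr q)\setminus\fr k$.
\end{lemma}

\begin{proof}
Let $y=(y^1,\dots,y^d)$, $d\geqslant1$, be the coordinates on $U$ whose level sets are the orbits. Let $\mathcal M$ be the space of analytic fields annihilated by all $\Lambda_k$, $k\in\fr k$. It contains a frame, and it is closed under multiplication by polynomials in $y$.

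Suppose that $p=(r,X)$ and $\Lambda_p\mathcal M=0$. We show that $p\in\fr k$. From $\Lambda_p(y^j\varphi)=X(y^j)\varphi$, $\varphi\in\mathcal M$, we see that $X$ is tangent to the orbits. Subtracting an element of $\fr k$, we may assume that $X(u_0)=0$ at some point $u_0$. Evaluate the identity $X(\varphi(y^1))=-r\varphi(y^1)$ at $u_0$, for $\varphi$ with $\varphi(y^1)(u_0)\ne0$. This gives $r=0$. So $X$ commutes with a frame and vanishes at a point, whence $X=0$.

If $p\notin\fr k$, then $\Lambda_p$ has infinite rank on $\mathcal M$. Indeed, choose $\varphi\in\mathcal M$ with $\Lambda_p\varphi\ne0$, and any finite set of points $u_j$ with distinct values of $y$ at which $\Lambda_p\varphi$ is nonzero. Take polynomials $g_i(y)$ with $g_i(u_j)=\delta_{ij}$ and $dg_i(u_j)=0$. The fields $\Lambda_p(g_i\varphi)$ are then linearly independent.

Let $\fr r$ be a complement of $\fr k$ in $\R\oplus\fr q$, and let $\mathcal S$ be its unit sphere. Rank is lower semicontinuous and $\mathcal S$ is compact. So there is a finite-dimensional subspace $\mathcal M_1\subset\mathcal M$ on which every $\Lambda_p$, $p\in\mathcal S$, has rank at least $\dim\fr r+\dim\fr y$. The set
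\[
\{(p,\varphi)\in\mathcal S\times\mathcal M_1:\ \Lambda_p(f_0+\varphi)\in\fr y\}
\]
is real algebraic. Its fibres over $\mathcal S$ are empty or have codimension at least $\dim\fr r>\dim\mathcal S$. Its dimension is therefore less than $\dim\mathcal M_1$. Take $f=f_0+\varphi$ with $\varphi$ outside its projection to $\mathcal M_1$.
\end{proof}

Now fix an algebra from Table~1. We prove Theorem~\ref{T3} in four steps.

\smallskip
\emph{Step 1: the action.}
Put $\fr k=\fr l_0$ in types E and G, and $\fr k=\fr l_0\oplus\R h$ with a central element $h$ in type C. Define characters $s$ and $\omega$ of $\fr k$ by
\[
s(\ell)=\dot\tau^\ell(0),\quad \omega(\ell)=2\sigma^\ell(0)-\dot\tau^\ell(0),\qquad s(h)=0,\quad\omega(h)=2 .
\]
By Ado's theorem we may regard $\fr l_0$ as an algebra of real $j\times j$ matrices, $j\geqslant1$. On $\CC^N=\mathrm{Mat}_j(\CC)\oplus\CC$, with points $(\Psi,\zeta)$, put $\rho(\ell)=(-\ell\Psi,0)$. In type C put $\rho(h)=H$, where $H=\frac{2-n}2(\Psi,\zeta)$ if $n\ne2$ and $H=(0,1)$ if $n=2$. This action of $\fr k$ is locally free and intransitive near $u_0=(\Id,1)$. Let $U$ be a small box around $u_0$.

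\smallskip
\emph{Step 2: the matrix and the connection.}
Choose a real function $\phi$ with $\rho(k)\phi=\omega(k)$ for all $k\in\fr k$, and put $A=ie^\phi$. Then $\LL_{\rho(k)}A=\omega(k)A$. In types E and C take the flat connection $\nabla^0$.

In type G, compute $\tr\pi^\ell$ in the coordinates $\chi(0),\dot\chi(0)$ on $\XX_\lambda$. This gives $[\rho(\ell),Z]=-\omega(\ell)Z$ for $\ell\in\fr l_0$. Choose a $1$-form $\theta$ with $\LL_{\rho(\ell)}\theta=\omega(\ell)\theta$ and with $\theta(Z)=1$ on a transversal. Then $\theta(Z)=1$ everywhere. Put $S=M-\nabla^0Z$ and
\[
\Gamma(v,v')=\theta(v)Sv'+\theta(v')Sv-\theta(v)\theta(v')SZ .
\]
Since $\LL_{\rho(\ell)}S=-\omega(\ell)S$, the symmetric tensor $\Gamma$ is invariant under $\fr k$. Also $\Gamma(v,Z)=Sv$. Thus $\nabla=\nabla^0+\Gamma$ is invariant and $\nabla Z=M$.

In all types, the conditions of Theorem~\ref{T2} that do not involve $f$ now hold. So the operators~\eqref{Ql} and those of Table~2 satisfy \eqref{d1} and \eqref{d2}.

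\smallskip
\emph{Step 3: the nonlinearity.}
The map $\ell\mapsto Q^\ell$ is a homomorphism. This is a version of the standard realization of a Lie algebra from its isotropy subalgebra~\cite{Bla}, and we check it directly. Put $X^\ell=\rho(\ell(t))$. Using $\ell(t)-\tau^\ell e\in\fr l_0$ and $[e,\ell(t)]=\dot\ell(t)$, we get
\[
X^{[\ell,\ell']}=\tau^\ell\dot X^{\ell'}-\tau^{\ell'}\dot X^\ell+[X^\ell,X^{\ell'}].
\]
Since $[X^\ell,Z]=(\dot\tau^\ell-2\sigma^\ell)Z$, the coefficient of $-\frac14x_ax_aZ$ in $[Q^\ell,Q^{\ell'}]$ is
\[
\tfrac{d}{dt}\bigl(\tau^\ell\dot\sigma^{\ell'}-\tau^{\ell'}\dot\sigma^\ell\bigr)=\dot\sigma^{[\ell,\ell']},
\]
as required. In type C, moreover, $K(\xi^\circ)$ commutes with every $Q^\ell$.

Hence $\fr k$ is represented by the fields $Q^\ell$, $\ell\in\fr l_0$, and, in type C, by $K(\xi^\circ)$. All of them are tangent to the fibre over the origin. For such a field $Q$ representing $k$, let $c(k)$ be the value of $X_t-A\Delta X$ at the origin. Put $\Lambda_k=\Lambda_{(s(k),\rho(k))}$.

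By~\eqref{ident} with $f=0$, we have $X_t-A\Delta X=\mathcal R_Q\mathcal E$. The map $Q\mapsto\mathcal R_Q$ is a representation. On functions of $(t,x,u)$ the operator $\mathcal R_Q$ reduces at the origin to $\Lambda_k$. Therefore
\[
c([k,k'])=\Lambda_kc(k')-\Lambda_{k'}c(k).
\]
This is the compatibility condition of the equations $\Lambda_kf=c(k)$, $k\in\fr k$. By the Frobenius theorem they have an analytic solution $f_0$. These equations are precisely \eqref{c2} and, in type C, $[H,f]=-\mu AH$.

Apply Lemma~\ref{L4} to the algebra $\fr q$ of the pair $(\nabla,A)$ and to $\fr y=\fr q+A\fr q$. We obtain a field $f$ and hence a system~\eqref{real} with $F=-if$. By Theorem~\ref{T2} it admits all the required operators.

\smallskip
\emph{Step 4: maximality.}
Let $Q$ be any symmetry of this system. By~\eqref{d3}, $[X,f]+\dot\tau f\in\fr y$. Lemma~\ref{L4} then gives
\begin{equation}\label{ink}
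(\dot\tau(t),X(t,x))\in\{(s(k),\rho(k)):k\in\fr k\}\quad\text{for all }(t,x).
\end{equation}

We claim that $\rho(\fr k)\cap W=0$, so that $\fr n=0$.
\begin{itemize}
\item In type E, $\nabla\rho(\ell)$ is nonzero and singular for $\ell\ne0$. For $Y\in\fr p$, Lemma~\ref{L1} shows that $\nabla Y$ is zero or invertible. So even $\rho(\fr k)\cap\fr p=0$, and by~\eqref{Xa} the system belongs to case E.
\item In type G, an element $w\in\rho(\fr k)\cap W$ satisfies $Mw=[w,Z]=-\omega(w)Z=0$.
\item In type C, let $\rho(\ell)+rH\in W$. If $n\ne2$, the $\zeta$-component of its covariant derivative gives $r=0$, and then $\ell=0$. If $n=2$, the covariant derivative gives $\ell=0$, and then $\omega=0$ gives $r=0$.
\end{itemize}
In types G and C the admitted operators of Table~2 determine the case and the constant $\lambda$ or $\mu$.

Let $\hat{\fr l}$ be the algebra attached to the system by Theorem~\ref{T1}. It contains the $Q^\ell$, which form a copy of $\fr l$. It remains to show that it contains nothing else.

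For $Q\in\hat{\fr l}$ we have $X(0,0)\in\rho(\fr l_0)$ by~\eqref{ink}. In type C this also uses $\dot\tau+\omega(X)=0$, which excludes a component along $H$. Subtracting some $Q^\ell$, we may therefore assume that $Q$ lies in
\[
\fr i=\{Q\in\hat{\fr l}:\ \tau(0)=0,\ X(0,0)=0\}.
\]
For $Q\in\fr i$, \eqref{ink} gives $\dot\tau(0)=0$. Theorem~\ref{T2} and \eqref{d3} then give $X_t(0,0)=-\frac n2\dot\sigma(0)AZ$.

The left-hand side lies in $\rho(\fr k)$. In types E and C we have $Z=0$. In type G we have $AZ\notin\rho(\fr k)$, because at $u_0$ the field $AZ$ is a nonzero imaginary matrix while the fields of $\rho(\fr k)$ are real. So $X_t(0,0)=0$ in all types.

Thus $\fr i$ is invariant under $\ad\p_t$. By~\eqref{Ql}, every $Q\in\fr i$ has $\tau=0$ and $X(t,0)=0$. Then $\sigma=0$ by~\eqref{d1}, and $Q=0$. Theorem~\ref{T3} is proved.

\medskip
\noindent{\bf Semilinear systems.}
For~\eqref{semi}, an element of $\fr q$ has the form $Cu+b$ with $[A,C]=\omega A$. Multiplying by $M$ and taking the trace gives $\omega=0$. Hence $\dot\tau=2\sigma$, and case C is impossible. The form $\ell\mapsto\tr\bigl(A\nabla X(0,0)\bigr)$ is well defined on $\fr l_0$. It vanishes on $[\fr l_0,\fr l_0]$ because the matrices $C$ commute with $A$. In type G it equals $m$ on $z$, so $z\notin[\fr l_0,\fr l_0]$.

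In type E the derivative $\dot\tau^\ell$ is constant, and in type G it lies in $\XX_\lambda$. The space of the $\tau^\ell$ is invariant under $\p_t$, which gives items 1 and 2 of Theorem~\ref{T4}. If $\lambda\ne0$, then $\tau^\ell=c_0+c_1t+c_2e^{\lambda t}$ and
\[
\pi^\ell e^{\lambda t}=(\lambda c_0-\tfrac12c_1)e^{\lambda t}+\lambda c_1te^{\lambda t}+\tfrac12\lambda c_2e^{2\lambda t}.
\]
This lies in $\XX_\lambda$ only if $c_1=c_2=0$, which gives item 3.

For the converse we have $\omega=0$ on $\fr k$, so we take $\phi=0$ in Step 2. In type E the construction then already gives a system~\eqref{nls}.

In type G, $z$ is central in $\fr l_0$ and $z\notin[\fr l_0,\fr l_0]$. So $\fr l_0=\fr l_0'\oplus\R z$ for an ideal $\fr l_0'$. Apply Step 1 to $\fr l_0'$ and put $Z=-i(\Psi,\zeta)$. Then $\nabla^0Z=M$, and $\Gamma=0$. The $\zeta$-component at $u_0$ shows that the action is locally free and that $AZ\notin\rho(\fr k)$. Steps 3 and 4 apply with no further change. Theorem~\ref{T4} is proved.

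\medskip
We note the limits of these results. For a fixed $m$, Theorem~\ref{T2} reduces explicit tables of equations with $\fr n=0$ to a classification of Lie algebra actions on $m$-dimensional domains, and we do not compile such tables. For $\fr n\ne0$ we have determined $\fr n$ and $\fr g/\fr n$, but have not classified the extensions of one by the other. Singular matrices $A$ and convection terms are not covered.

\end{document}
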